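\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On Principal Eigenvalues of Nonlocal Dispersal Operators of Neumann Type:
Nonexistence Sets and Non-symmetric Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We study how the principal spectrum point of a nonlocal dispersal operator with Neumann type boundary condition depends on the dispersal rate and on the dispersal distance. The kernel $k$ need not be symmetric. Shen and Xie asked whether a principal eigenvalue that exists at one dispersal rate exists at all larger rates. We show that it need not, and we determine everything that can happen. Unless $\int_Dk(y-x)dy$ is constant on the habitat $D\subset\RR^N$, the possible sets of rates without a principal eigenvalue are exactly the bounded, relatively closed subsets of $(0,\infty)$. The coefficient realizing a given set can be taken smooth if $N\ge3$ and $k$ is smooth, and of optimal H\"older regularity if $N\le2$. We also find the limit of the principal spectrum point as the dispersal distance tends to zero, and prove that the principal eigenvalue exists for all small distances. The limit involves a boundary Hamiltonian defined on a half-line. It agrees for all coefficients with the known limit for symmetric kernels if and only if the kernel has mean zero.

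\bigskip
\noindent{\bf Key words.} Nonlocal dispersal, Neumann type boundary condition, principal eigenvalue, dispersal rate, dispersal distance, non-symmetric kernel, boundary Hamiltonian.

\bigskip
\noindent{\bf Mathematics subject classification.} 45C05, 45M05, 47G10, 35F21, 92D25.

\section{Introduction}

This paper concerns the eigenvalue problem
\begin{equation}\label{neumann}
\nu\int_Dk(y-x)[u(y)-u(x)]dy+a(x)u(x)=\lambda u(x),\qquad x\in\bar D.
\end{equation}
Here $D\subset\RR^N$ is a bounded connected open set with smooth boundary, $\nu>0$ is the dispersal rate, $a\in C(\bar D)$, and
\begin{equation}\label{kernel}
k\in C^1_c(\RR^N),\qquad k\ge0,\qquad k(0)>0,\qquad\int_{\RR^N}k(z)dz=1.
\end{equation}
The problem is said to be of Neumann type because no jump leaves $D$. In its Dirichlet type and periodic companions one integrates over $\RR^N$, after extending $u$ by zero or periodically.

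The largest real part $\tl(\nu,a)$ of the spectrum of \eqref{neumann} is called the principal spectrum point. In contrast with elliptic problems, it need not be an eigenvalue (Coville \cite{Cov}, Shen and Zhang \cite{ShZh}). Following Kao, Lou and Shen \cite{KaLoSh}, Shen and Xie \cite{ShXi} studied its dependence on the parameters under all three boundary conditions. We take up two of their main theorems, both stated for symmetric kernels.

The first, \cite[Theorem 2.2]{ShXi}, deals with the dispersal rate. It shows that a principal eigenvalue exists for large $\nu$. In the Dirichlet type and periodic cases it also shows that existence at one rate implies existence at all larger rates. Whether this holds for \eqref{neumann} is left open in \cite[Remark 2.2(1)]{ShXi}, and we know of no later answer.

The second, \cite[Theorem 2.3]{ShXi}, deals with kernels $k(z)=\delta^{-N}J(z/\delta)$ of dispersal distance $\delta$. It shows that $\tl\to\max a$ as $\delta\to0$ and that a principal eigenvalue exists for small $\delta$. For symmetric kernels, other scalings and time periodic coefficients were later treated in \cite{BeCoVo,SuLiYa,Vo}. Without symmetry the limit is different. In the Dirichlet type case it was found by Piatnitski and Rybalko \cite{PiRy}, within a more general homogenization result; see also Du, Fang and Ni \cite{DuFaNi} for constant coefficients on intervals. In the periodic case it was found by Vo and Xin \cite{VoXi}. To our knowledge the Neumann type case has remained open. It has an additional difficulty: a biased kernel carries the population into a boundary layer of width $\delta$, where it survives and can travel along $\p D$.

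We settle both questions for \eqref{neumann}, assuming only \eqref{kernel}. We obtain:

\smallskip
\noindent$\bullet$ {\it a description of all sets that occur as the set of dispersal rates without a principal eigenvalue, and with it a negative answer to the question of Shen and Xie} (Theorem \ref{rate-thm} and Corollary \ref{cor});

\smallskip
\noindent$\bullet$ {\it the limit of $\tl$ as $\delta\to0$ in every dimension, with a closed formula for $N=1$} (Theorem \ref{distance-thm}(1), (4));

\smallskip
\noindent$\bullet$ {\it existence of the principal eigenvalue for all small $\delta$, at a uniform distance from the essential spectrum} (Theorem \ref{distance-thm}(2));

\smallskip
\noindent$\bullet$ {\it the exact condition on the kernel under which the limit is always $\max a$} (Theorem \ref{distance-thm}(3)).

\smallskip
Section 2 fixes the notation and states the results. Section 3 collects the tools. The dispersal rate is treated in Section 4 and the dispersal distance in Section 5.

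\section{Notations, Definitions and Main Results}

Let $X=C(\bar D)$ with the maximum norm, and let $X^{++}$ be the set of strictly positive functions in $X$. We write $f_{\max}$ and $f_{\min}$ for the extreme values of $f$ on $\bar D$, and $t_+=\max\{t,0\}$. Put
$$
(\cK u)(x)=\int_Dk(y-x)u(y)dy,\qquad b(x)=\int_Dk(y-x)dy,\qquad h=a-\nu b,\qquad \cL u=\nu\cK u+hu .
$$
Then \eqref{neumann} reads $\cL u=\lambda u$, and $0<b\le1$ on $\bar D$. Let $n(x)$ be the {\it inward} unit normal at $x\in\p D$. Since $\nabla b(x)=\int_{\p D}k(y-x)n(y)dS_y$, the function $b$ is $C^2$. It is $C^\infty$ if $k$ is.

\begin{definition}
The {\it principal spectrum point} of $\cL:X\to X$ is $\tl(\nu,a)=\sup\{{\rm Re}\,\mu\,|\,\mu\in\sigma(\cL)\}$. It is the {\it principal eigenvalue} if it is an isolated, algebraically simple eigenvalue with an eigenfunction in $X^{++}$, and all other points of $\sigma(\cL)$ have smaller real part. The {\it nonexistence set} of $a$ is
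$$
\cN(a)=\{\nu>0\,|\,\text{\eqref{neumann} has no principal eigenvalue}\}.
$$
\end{definition}

\begin{theorem}[Effects of dispersal rate]\label{rate-thm}\leavevmode
\begin{itemize}
\item[(1)] {\rm(Necessary conditions)} For every $a\in X$, the set $\cN(a)$ is bounded and relatively closed in $(0,\infty)$. If $b$ is constant on $D$, then $\cN(a)$ is empty or of the form $(0,\nu_*]$.

\item[(2)] {\rm(Realization)} Suppose that $b$ is not constant on $D$. For every bounded, relatively closed $F\subset(0,\infty)$ there is $a\in X$ with $\cN(a)=F$. One can take
$$
a\in\bigcap_{0<\alpha<1}C^{N-1,\alpha}(\bar D)\quad\text{if }N=1,2,\qquad a\in C^2(\bar D)\quad\text{if }N\ge3,
$$
and $a\in C^\infty(\bar D)$ if $N\ge3$ and $k\in C^\infty$.

\item[(3)] {\rm(Sharpness of the regularity)} If $N=1$ and $a\in C^{0,1}(\bar D)$, then $\cN(a)=\emptyset$. If $N=2$, $a\in C^{1,1}(\bar D)$ and $b$ is constant on $\p D$, then $\cN(a)$ is an interval, possibly empty or a single point.
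\end{itemize}
\end{theorem}

Parts (1) and (2) give the following at once.

\begin{corollary}\label{cor}
Fix $D$ and $k$. The assertion ``for every $a\in X$, existence of the principal eigenvalue at one rate implies existence at all larger rates'' is true if and only if $b$ is constant on $D$.
\end{corollary}

\begin{remark}
(1) If $k$ is supported in $\overline{B(0,\delta)}$ and $D$ contains a ball of radius $\delta$, then $b=1$ at the center of that ball and $b<1$ on $\p D$. So Theorem \ref{rate-thm}(2) applies. The principal eigenvalue can then be missing at exactly one rate, or exactly on a Cantor set of rates.

(2) For a radial kernel on a large disc, $b$ is constant on $\p D$ but not on $D$. Hence Theorem \ref{rate-thm}(2) becomes false with $\alpha=1$, both for $N=1$ and for $N=2$.

(3) Part (1) and the first statement of part (3) follow easily from \cite{Cov,ShXi}. They are included to show that part (2) is best possible.
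\end{remark}

We turn to the dispersal distance. Let $J$ satisfy \eqref{kernel} and vanish outside $B(0,1)$. When $k(z)=\delta^{-N}J(z/\delta)$, we write $\tl(\nu,a,\delta)$ for the principal spectrum point. Put
$$
m=\int_{\RR^N}zJ(z)dz,\qquad H(p)=\int_{\RR^N}J(z)(e^{p\cdot z}-1)dz\quad(p\in\RR^N).
$$
The function $H$ is strictly convex and coercive, with $H(0)=0$ and $\nabla H(0)=m$.

\begin{definition}
For a unit vector $n$, a vector $p\in\RR^N$ and a Lipschitz function $v:[0,\infty)\to\RR$, let
$$
\cH_{n,p}[v](t)=\int_{\{t+n\cdot z>0\}}J(z)\Big(e^{p\cdot z+v(t+n\cdot z)-v(t)}-1\Big)dz,\qquad t\ge0.
$$
The {\it boundary Hamiltonian} is
\begin{equation}\label{boundary-H}
H_\p(n,p)=\inf_{v\ \rm Lipschitz}\ \sup_{t\ge0}\ \cH_{n,p}[v](t).
\end{equation}
\end{definition}

Adding a linear function to $v$ shows that $H_\p(n,p+cn)=H_\p(n,p)$ for $c\in\RR$. Thus only the tangential part of $p$ matters. Define
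\begin{equation}\label{Lambda}
\Lambda(\nu,a)=\inf_{\phi\in C^1(\bar D)}\max\Big\{\max_{x\in\bar D}\big[a(x)+\nu H(\nabla\phi(x))\big],\ \sup_{x\in\p D}\big[a(x)+\nu H_\p(n(x),\nabla\phi(x))\big]\Big\}.
\end{equation}

\begin{theorem}[Effects of dispersal distance]\label{distance-thm}
Let $\nu>0$ and $a\in X$.
\begin{itemize}
\item[(1)] {\rm(The limit)} $\lim_{\delta\to0}\tl(\nu,a,\delta)=\Lambda(\nu,a)$.

\item[(2)] {\rm(Existence of the principal eigenvalue)} There is $\gamma>0$, depending only on $J$, such that for all sufficiently small $\delta$ the principal eigenvalue exists and $\tl(\nu,a,\delta)\ge h_{\max}+\gamma\nu$.

\item[(3)] {\rm(The role of the mean)} If $m=0$, then $\Lambda(\nu,a)=a_{\max}$. If $m\ne0$, then $\Lambda(\nu,a)<a_{\max}$ whenever $\max_{\p D}a<a_{\max}$.

\item[(4)] {\rm(Dimension one)} If $D=(0,\ell)$ and $m>0$, then
$$
\Lambda(\nu,a)=\max\Big\{a(\ell),\ a_{\max}+\nu\min_{p\in\RR}H(p)\Big\}.
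$$
If $m<0$, the same holds with $a(0)$ in place of $a(\ell)$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) A symmetric kernel has $m=0$, so the theorem contains the Neumann type case of \cite[Theorem 2.3(1), (3)]{ShXi}. If $m\neq0$, the boundary term in \eqref{Lambda} cannot be dropped. Indeed, for $a\equiv0$ the limit is $0$, while the interior term alone gives $\nu\min H<0$.

(2) Several ideas in the proof come from elsewhere. The logarithmic change of unknown and the interior Hamiltonian are as in \cite{PiRy,VoXi}. Inf--max formulas for critical values of convex Hamiltonians appear in \cite{CIPP}. Our upper bound is a version of Evans's perturbed test function method \cite{Eva}. Separate Hamiltonians on a boundary or an interface are familiar from large deviations of lattice walks \cite{DuEl,Ign} and from flux-limited Hamilton--Jacobi equations \cite{ImMo}. No result of these papers is used below.
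\end{remark}

\section{Preliminary}

\subsection{Basic properties of principal spectrum points}

We use two known facts, neither of which requires symmetry. The first is in \cite[Section 3.2]{ShXi}. The second is a formula of the type introduced in \cite{DoVa}, and is proved in \cite[Theorem A]{WaZh1}. Both are also stated in \cite[Theorem 2.1]{WaZh2}.

\begin{proposition}\label{known}\leavevmode
\begin{itemize}
\item[(1)] $\tl(\nu,a)\ge h_{\max}$, and the principal eigenvalue exists if and only if $\tl(\nu,a)>h_{\max}$.
\item[(2)] $\displaystyle\tl(\nu,a)=\inf_{u\in X^{++}}\max_{\bar D}\frac{\cL u}{u}=\sup_{u\in X^{++}}\min_{\bar D}\frac{\cL u}{u}$.
\end{itemize}
\end{proposition}

It follows from (2) that
\begin{equation}\label{bounds}
a_{\min}\le\tl(\nu,a)\le a_{\max},\qquad|\tl(\nu,a)-\tl(\nu,a')|\le\|a-a'\|_\infty ,
\end{equation}
and, on writing $u=e^\psi$, that
\begin{equation}\label{log-formula}
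\tl(\nu,a)=\inf_{\psi\in X}\max_{x\in\bar D}\Big[a(x)+\nu\int_Dk(y-x)\big(e^{\psi(y)-\psi(x)}-1\big)dy\Big].
\end{equation}
The bracket is jointly convex in $(a,\psi)$, so $\tl(1,\cdot)$ is convex. Hence $\tl(\nu,a)=\nu\tl(1,a/\nu)$ is convex, and therefore continuous, in $\nu>0$. This way of obtaining convexity in $\nu$ is due to Altenberg \cite{Alt}.

The first part of the next lemma is Coville's criterion \cite{Cov}. We include the short proof.

\begin{lemma}\label{test}
Let $I(\nu)=\int_D(h_{\max}-h(x))^{-1}dx\in(0,\infty]$.
\begin{itemize}
\item[(1)] If $I(\nu)=\infty$, then $\nu\notin\cN(a)$.
\item[(2)] If $\nu\|k\|_\infty I(\nu)\le1$, then $\nu\in\cN(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose an open $V\subset D$ on which the integral diverges, so small that $k(y-x)\ge c>0$ for $x,y\in V$. For $\lambda>\tl(\nu,a)$ take $u\in X^{++}$ with $\cL u\le\lambda u$. Then $\nu c\int_Vu\le(\lambda-h)u$ on $V$. Dividing by $\lambda-h$ and integrating gives $\nu c\int_V(\lambda-h)^{-1}\le1$. By monotone convergence, this fails for $\lambda$ close to $h_{\max}$. Hence $\tl(\nu,a)>h_{\max}$.

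(2) Suppose that $\lambda>h_{\max}$ has an eigenfunction $u\in X^{++}$. Then $u\le\nu\|k\|_\infty(\lambda-h)^{-1}\int_Du$. Integration gives the contradiction $1\le\nu\|k\|_\infty\int_D(\lambda-h)^{-1}<\nu\|k\|_\infty I(\nu)$.
\end{proof}

\subsection{Basic properties of the boundary Hamiltonian}

Fix $r_0,c_0>0$ with $J\ge c_0$ on $B(0,3r_0)$, and put $\beta_n(t)=\int_{\{t+n\cdot z>0\}}J(z)dz$. For $M>0$, define $H_\p^M(n,p)$ by \eqref{boundary-H} with $v$ restricted to functions of Lipschitz constant at most $M$. Clearly $H_\p\le H^M_\p$. When convenient, a function $v$ on $[0,\infty)$ is extended by $v(0)$ to $t<0$.

\begin{lemma}\label{H-lemma}\leavevmode
\begin{itemize}
\item[(1)] $H^M_\p$ is continuous in $(n,p)$ and convex in $p$.
\item[(2)] If $\mu>\max\{H(p),H_\p(n,p)\}$, there is a bounded Lipschitz function $v$ with $\sup_{t\ge0}\cH_{n,p}[v](t)<\mu$.
\item[(3)] There is $\gamma>0$, depending only on $J$, such that $H(p)\ge-1+2\gamma$ and $H_\p(n,p)\ge-\beta_n(0)+2\gamma$ for all $n$ and $p$.
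\end{itemize}
\end{lemma}

\begin{proof}
(1) Replace $(n,p)$ by $(n',p')$. For $|z|\le1$ the exponent changes by at most $|p-p'|+M|n-n'|$, and the region of integration changes only within the slab $|t+n\cdot z|\le|n-n'|$. These bounds are uniform in $t$ and $v$, which gives continuity. Convexity holds because $\cH_{n,p}[v](t)$ is jointly convex in $(p,v)$ and $v$ ranges over a convex set.

For the remaining parts let
$$
(Pu)(t)=\int_{\{t+n\cdot z>0\}}J(z)e^{p\cdot z}u(t+n\cdot z)dz,
$$
so that $\cH_{n,p}[\log u]=Pu/u-\beta_n$.

(2) Choose $\mu'$ with $\max\{H(p),H_\p(n,p)\}<\mu'<\mu$. There is a Lipschitz $v_0$ such that $u_0=e^{v_0}$ satisfies
\begin{equation}\label{half-super}
Pu\le(\mu'+\beta_n)u
\end{equation}
on $[0,\infty)$. Positive constants satisfy \eqref{half-super} on $[1,\infty)$, where $P1=H(p)+1$ and $\beta_n=1$. Let $c=\max_{[0,1]}u_0$ and $u_1=\min\{u_0,c\}$. Where $u_1=u_0$ we use $Pu_1\le Pu_0$. At any other point we have $t>1$ and $u_1=c$, and we use $Pu_1\le Pc$. So $u_1$ satisfies \eqref{half-super} on $[0,\infty)$.

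For $\epsilon>0$, the function $u_1+\epsilon$ then satisfies \eqref{half-super} on $[1,\infty)$. On $[0,1]$ it satisfies \eqref{half-super} up to an error $O(\epsilon)$, and it is at least $\min_{[0,1]}u_0>0$ there. Thus $v=\log(u_1+\epsilon)$ has $\sup\cH_{n,p}[v]\le\mu'+O(\epsilon)<\mu$ for small $\epsilon$. This $v$ is bounded, and it is a $1$-Lipschitz function of $v_0$.

(3) The average of $e^{p\cdot z}$ over a ball centered at $0$ is at least $1$. Hence $H(p)+1\ge c_0|B(0,3r_0)|$.

For $H_\p$ we may assume $p\perp n$. Suppose $\cH_{n,p}[v]\le\mu$ on $[0,\infty)$, and put $u=e^v$ and $\kappa=\mu+\beta_n(0)$. For $0\le t\le r_0$, restrict the integral $Pu(t)$ to the points $z=z'+(t'-t)n$ with $z'\perp n$, $|z'|<r_0$ and $0<t'<r_0$. We get
$$
c_1\int_0^{r_0}u(t')dt'\le Pu(t)\le(\mu+\beta_n(t))u(t)\le(\kappa+C_1t)u(t),
$$
where $c_1,C_1>0$ depend only on $J$. Thus $\kappa>0$. Dividing by $\kappa+C_1t$ and integrating gives $c_1\int_0^{r_0}(\kappa+C_1t)^{-1}dt\le1$, that is, $\kappa\ge C_1r_0/(e^{C_1/c_1}-1)$.
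\end{proof}

\subsection{A smoothing lemma}

If $\phi$ is Lipschitz on $\bar D$, then $\phi|_{\p D}$ has a tangential gradient $\nabla_T\phi$ almost everywhere on $\p D$. For $N=1$ we set $\nabla_T\phi=0$, read ``almost everywhere on $\p D$'' as ``at both endpoints'', and omit all tangential variables and integrations.

\begin{lemma}\label{smoothing}
Let $E_0\in C(\bar D\times\RR^N)$ and $E_1\in C(\p D\times\RR^N)$ be convex in the second variable, and suppose that $E_1(x,p)$ depends only on $x$ and the tangential part of $p$. Let $\phi$ be Lipschitz on $\bar D$, with $E_0(x,\nabla\phi)\le0$ a.e. in $D$ and $E_1(x,\nabla_T\phi)\le0$ a.e. on $\p D$. Then for each $\epsilon>0$ there is $\Phi\in C^1(\bar D)$ with $E_0(x,\nabla\Phi)\le\epsilon$ on $\bar D$ and $E_1(x,\nabla\Phi)\le\epsilon$ on $\p D$.
\end{lemma}

\begin{proof}
We claim that each point of $\bar D$ has a relative neighborhood carrying smooth functions $\phi^\rho$ with the following properties. Their gradients are uniformly bounded, and as $\rho\to0$ we have $\phi^\rho\to\phi$ and $E_i(x,\nabla\phi^\rho)\le o(1)$ uniformly, for $i=0,1$.

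At an interior point, mollify $\phi$ and use Jensen's inequality and the continuity of $E_0$.

At a boundary point, note that the hypotheses are preserved by a smooth change of variables, with $p$ transformed as a gradient. So we may assume that locally $D=\{(y,s)\in\RR^{N-1}\times\RR\,|\,s>0\}$. Take probability densities $\zeta\in C_c^\infty(\RR^{N-1})$ and $\xi\in C_c^\infty((1,2))$, and set
$$
\phi^\rho(y,s)=\iint\phi(y+\rho y',s+\rho^2s')\zeta(y')\xi(s')dy'ds'.
$$
This function is smooth up to $s=0$, and Jensen's inequality handles $E_0$ as before. Moving the derivative onto $\zeta$, we find
$$
\Big|\nabla_y\phi^\rho(y,0)-\int\nabla_y\phi(y+\rho y',0)\zeta(y')dy'\Big|\le\rho^{-1}\|\nabla\zeta\|_{L^1}\cdot2\rho^2\,{\rm Lip}(\phi)=O(\rho).
$$
So Jensen's inequality on $\{s=0\}$ handles $E_1$. This proves the claim.

Cover $\bar D$ by finitely many such neighborhoods, with functions $\phi_j^\rho$ and a smooth subordinate partition of unity $\chi_j$. For $\Phi=\sum_j\chi_j\phi^\rho_j$ we have
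$$
\nabla\Phi=\sum_j\chi_j\nabla\phi_j^\rho+\sum_j(\phi_j^\rho-\phi)\nabla\chi_j=\sum_j\chi_j\nabla\phi_j^\rho+o(1).
$$
By convexity and continuity of $E_0$ and $E_1$, this $\Phi$ works for small $\rho$.
\end{proof}

\section{Effects of the Dispersal Rate and the Proof of Theorem \ref{rate-thm}}

When $b$ is not constant, the maximum points of $h=a-\nu b$ can move with $\nu$. We let them cross the level sets of $b$, and we prescribe the shape of $a$ near each of them so that the desired case of Lemma \ref{test} occurs.

\begin{proof}[Proof of Theorem \ref{rate-thm}]
(1) By Proposition \ref{known}, $\cN(a)$ is the zero set of the continuous nonnegative function $\nu\mapsto\tl(\nu,a)-h_{\max}$. Since $h_{\max}\le a_{\max}-\nu b_{\min}$, \eqref{bounds} shows that
\begin{equation}\label{large-rate}
\nu b_{\min}>a_{\max}-a_{\min}\quad\Longrightarrow\quad\nu\notin\cN(a).
\end{equation}
(This is \cite[Theorem 2.1(1)]{ShXi}.) If $b$ is constant, the function above is convex and takes values in $[0,\nu b]$. If it vanishes at $\nu_1$, it therefore vanishes on $(0,\nu_1]$.

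\medskip
(2) If $F=\emptyset$, take $a=0$. Assume from now on that $F\ne\emptyset$.

\smallskip
{\it Step 1. Coordinates.} There is $x_0\in D$ with $\nabla b(x_0)\ne0$ and $b(x_0)<\frac32b_{\min}$. To find it, follow a smooth path in $D$ from a point where $b$ is nearly minimal to a point where $b$ is larger, and apply the mean value theorem on a suitable initial segment. Put
$$
s(x)=b(x_0)-b(x),\qquad T=4/b_{\min}.
$$
On $\bar D$ we have $|s|\le1$ and $Ts\le2$.

Complete $s$ by $N-1$ of the coordinates of $x-x_0$, denoted $y=(y_1,\dots,y_{N-1})$. For some $r\in(0,1/40)$, the map $x\mapsto(s,y)$ is a diffeomorphism from an open set $U\Subset D$ onto $Q=(-4r,4r)^N$. It is as smooth as $b$, and the modulus of its Jacobian lies between positive constants. We use $(s,y)$ as coordinates on $U$.

Fix $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $[-3r,3r]^N$. To a continuous $q_0:Q\to[0,1]$ we associate $q\in X$, defined by
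$$
q=\chi q_0+1-\chi\quad\text{on }U,\qquad q=1\quad\text{on }\bar D\setminus U.
$$
Then $0\le q\le1$, and $q\ge q_0$ on $U$.

\smallskip
{\it Step 2. Reduction.} We shall construct a convex $G\in C^1(\RR)$ with $0\le G(s)\le s^2+Ts_+$ such that $G'$ takes every value in $[0,T]$. For $\tau\in[0,T]$ put
$$
W_\tau(s)=G(s)-\tau s-\min_{s'\in\RR}\big(G(s')-\tau s'\big)\ge0.
$$
For each nonempty compact $S\subset[0,r]$ we shall then construct $q_0$ such that $w_\tau(x)=W_\tau(s(x))+q(x)$ satisfies:
\begin{itemize}
\item[(i)] $\min_{\bar D}w_\tau=0$ for all $\tau\in[0,T]$;
\item[(ii)] $\int_Dw_\tau^{-1}dx\le C_*$ for $\tau\in S$, where $C_*$ is independent of $S$ and $\tau$;
\item[(iii)] $\int_Dw_\tau^{-1}dx=\infty$ for $\tau\in[0,T]\setminus S$.
\end{itemize}
Granting this, choose $A\ge\max\{1/r,\,C_*\|k\|_\infty\}\sup F$. The set $S=\{0\}\cup A^{-1}F$ is a compact subset of $[0,r]$. With the corresponding $q$, let
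\begin{equation}\label{a-def}
a(x)=-A\big[G(s(x))+q(x)\big].
\end{equation}
Let $0<\nu\le AT$ and $\tau=\nu/A$. Then $h=-A[G(s)-\tau s+q]-\nu b(x_0)$, so (i) gives $h_{\max}-h=Aw_\tau$. If $\nu\in F$, then $\nu\|k\|_\infty I(\nu)\le1$ by (ii). If $\nu\notin F$, then $I(\nu)=\infty$ by (iii). Lemma \ref{test} now gives $\cN(a)\cap(0,AT]=F$. Moreover, $0\le G(s(x))+q(x)\le4$ on $\bar D$, so $a_{\max}-a_{\min}\le4A=ATb_{\min}$. By \eqref{large-rate}, no $\nu>AT$ lies in $\cN(a)$. Thus $\cN(a)=F$.

It remains to construct $G$ and $q_0$ and to check the regularity of \eqref{a-def}. The constants $C$ below do not depend on $S$ or $\tau$.

\smallskip
{\it Step 3. The case $N\ge2$.} Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,r]$ and $\theta'=1$ on $[2r,\infty)$. Put $G(s)=s^2/2+T\theta(s)$. For $\tau\in[0,T]$ there is a unique $\sigma\in[0,2r]$ with $G'(\sigma)=\tau$, and
$$
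\tfrac12(s-\sigma)^2\le W_\tau(s)\le C(s-\sigma)^2 .
$$
Since $G'$ is strictly increasing and is the identity on $[0,r]$, we have $\sigma\in S$ if and only if $\tau\in S$.

Take a nonnegative $\eta\in C^\infty(\RR)$ whose zero set is exactly $S$ and which satisfies $|\eta''|\le2$. By Taylor's formula, $\eta(s)\le\dist(s,S)^2$. Let $g(t)=0$ for $t\le0$, and define $g$ for $t>0$ and $q_0$ on $Q$ by
$$
\begin{array}{lll}
g(t)=t^2(\log t)^4,&\quad q_0(s,y)=g(|y_1|-\eta(s))&\quad\text{if }N=2,\\[1mm]
g(t)=\exp(-t^{-1/2}),&\quad q_0(s,y)=g(|y_1|-\eta(s))+y_2^2&\quad\text{if }N\ge3.
\end{array}
$$
In both cases $g$ increases on $[0,4r]$ and $0\le q_0\le1$. Since $\eta\ge0$,
$$
g(|y_1|-\eta)=g(y_1-\eta)+g(-y_1-\eta).
$$
So $q_0$ is $C^{1,\alpha}$ for all $\alpha<1$ if $N=2$, and $C^\infty$ if $N\ge3$. This gives the stated regularity of $a$.

Property (i) holds because $w_\tau$ vanishes at $(s,y)=(\sigma,0)$.

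If $\tau\notin S$, then $\eta(\sigma)>0$, so the term containing $g$ vanishes near $(\sigma,0)$. There $w_\tau\le C(s-\sigma)^2$ if $N=2$, and $w_\tau\le C(s-\sigma)^2+y_2^2$ if $N\ge3$. This gives (iii).

Let $\tau\in S$. The set $D\setminus U$ contributes at most $|D|$ to the integral in (ii). Since $\sigma\in S$, the part of $Q$ where $|y_1|\le2\eta(s)$ contributes at most
$$
C\int_{-4r}^{4r}\frac{\eta(s)}{(s-\sigma)^2}ds\le C.
$$
On the rest of $Q$ we have $g(|y_1|-\eta(s))\ge g(|y_1|/2)$. If $N=2$, integrating first in $s$ bounds its contribution by
$$
C\int_0^{2r}\frac{dt}{\sqrt{g(t)}}=C\int_0^{2r}\frac{dt}{t(\log t)^2}<\infty .
$$
If $N\ge3$, integrating first in $(s,y_2)$ bounds it by
$$
C\int_0^{2r}\log\Big(1+\frac1{g(t)}\Big)dt\le C\int_0^{2r}(1+t^{-1/2})dt<\infty .
$$
This proves (ii).

\smallskip
{\it Step 4. The case $N=1$.} There is now no transversal variable, so we place the maximum points on a very thin Cantor set. Let $\ell_j=r2^{-2^j}$ for $j\ge1$ and
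$$
Z=\Big\{\sum_{j\ge1}\epsilon_j\ell_j\ \Big|\ \epsilon_j\in\{0,1\}\Big\}\subset[0,r].
$$
Let $\mu$ be the law of this sum when the $\epsilon_j$ are independent and uniform. Since $\sum_{i>j}\ell_i<\ell_j$, the measure $\mu$ has no atoms, and the compact set $Z$ is covered by $2^j$ intervals of length $\ell_j$. Write $d_Z(s)=\dist(s,Z)$. For an integer $l\ge2$, choosing $j$ with $l\le2^j<2l$ gives $|\{d_Z\le2^{-l}\}|\le6l2^{-l}$.

Put $\omega(t)=t(1+|\log t|^3)$ and $\omega(0)=0$. Summing over the sets $\{2^{-l-1}<d_Z\le2^{-l}\}$, we obtain
\begin{equation}\label{cantor}
\int_Q\frac{ds}{\omega(d_Z(s))}\le C+C\sum_{l\ge2}l^{-2}<\infty .
\end{equation}

Let $G(s)=T\int(s-s')_+\,d\mu(s')$. Then $G'(s)=T\mu((-\infty,s])$ is continuous, rises from $0$ to $T$, and is constant on each component of $\RR\setminus Z$. So for each $\tau\in[0,T]$ there is $\sigma\in Z$ with $G'(\sigma)=\tau$. For this $\sigma$,
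\begin{equation}\label{contact}
W_\tau(\sigma)=0,\qquad W_{\tau'}(\sigma)>0\quad\text{for }\tau'\in[0,T]\setminus\{\tau\}.
\end{equation}
The minimum in the definition of $W_\tau$ may be taken over $Z$, so $W_\tau(s)$ is continuous in $(\tau,s)$. It is also $T$-Lipschitz in $s$. Define
$$
\underline W(s)=\min_{\tau'\in S}W_{\tau'}(s),\qquad q_0(s)=\min\Big\{1,\ \big(\omega(d_Z(s))-\underline W(s)\big)_+\Big\}.
$$
Then $q_0$, and hence $a$, is $C^{0,\alpha}$ for all $\alpha<1$.

Since $q_0=0$ on $Z$, (i) holds. For $\tau\in S$ we have $W_\tau+q_0\ge\min\{1,\omega(d_Z)\}$, so (ii) follows from \eqref{cantor}. For $\tau\notin S$, \eqref{contact} and the compactness of $S$ give $\underline W(\sigma)>0$. Hence $q_0=0$ near $\sigma$, and there $w_\tau\le T|s-\sigma|$. This gives (iii) and completes the proof of (2).

\medskip
(3) Let $x_*$ be a maximum point of $h$. If $N=1$ and $a$ is Lipschitz, then $h_{\max}-h\le C|x-x_*|$, so $I(\nu)=\infty$ for every $\nu$.

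Let $N=2$, $a\in C^{1,1}(\bar D)$ and $b=b_0$ on $\p D$. If $x_*\in D$, then $h_{\max}-h\le C|x-x_*|^2$ and $I(\nu)=\infty$. So for $\nu\in\cN(a)$ the point $x_*$ lies on $\p D$, and $\tl(\nu,a)=\max_{\p D}a-\nu b_0$. If $\nu$ lies between two points of $\cN(a)$, convexity gives $\tl(\nu,a)\le\max_{\p D}a-\nu b_0\le h_{\max}$. Thus $\nu\in\cN(a)$.
\end{proof}

\begin{remark}
For $N=2$, the answer to the question of Shen and Xie is still negative for coefficients as smooth as $b$. Let $x_1$ minimize $b$ on $\p D$, and suppose that $b(x_0)>b(x_1)$ for some $x_0\in D$. Take a smooth $q\ge0$ on $\bar D$ that vanishes exactly at $x_0$ and $x_1$ and equals $\dist(x,\p D)+|x-x_1|^2$ near $x_1$. Let $a=b-Aq$.

For $\nu=1$ we have $h=-Aq$, so $I(1)=\infty$. For $\nu=2$ we have $h_{\max}-h\ge b-b(x_1)+Aq$. The right side is at least $c+Aq$, with $c>0$, on a fixed neighborhood of $x_0$. Elsewhere it is at least $Aq/2$ for large $A$, because $b-b(x_1)\ge-C\dist(\cdot,\p D)$. Since $1/q$ is integrable near $x_1$, we get $I(2)\to0$ as $A\to\infty$. Hence $1\notin\cN(a)$ and $2\in\cN(a)$ for large $A$.
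\end{remark}

\section{Effects of the Dispersal Distance and the Proof of Theorem \ref{distance-thm}}

In this section $k(z)=\delta^{-N}J(z/\delta)$ with $0<\delta<1$, so that $\cK$, $b$ and $h$ depend on $\delta$. Constants $c$ and $C$ do not. For $\psi\in X$ put
$$
\cH_\delta[\psi](x)=\int_{\{x+\delta z\in D\}}J(z)\big(e^{\psi(x+\delta z)-\psi(x)}-1\big)dz .
$$
Then \eqref{log-formula} becomes
\begin{equation}\label{scaled}
\tl(\nu,a,\delta)=\inf_{\psi\in X}\max_{\bar D}\big(a+\nu\cH_\delta[\psi]\big).
\end{equation}
We first show that nearly optimal $\psi$ can be chosen with $\delta\psi$ uniformly Lipschitz up to the boundary.

\begin{lemma}\label{lipschitz}
Let $a$ be Lipschitz, $\lambda\in\RR$ and $\epsilon>0$. There is $M>0$ such that, for every $\delta\in(0,1)$ with $\tl(\nu,a,\delta)\le\lambda-\epsilon$, some $M$-Lipschitz function $\phi_\delta$ on $\bar D$ satisfies
\begin{equation}\label{delta-ineq}
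a+\nu\cH_\delta[\phi_\delta/\delta]\le\lambda\quad\text{on }\bar D.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{known}, $\epsilon\le\lambda-h\le C$, and there is $u\in X^{++}$ with $\nu\cK u\le(\lambda-h)u$. In particular $\cK u\le Cu$. Let $\tilde u=\nu\cK u/(\lambda-h)$. Then $0<\tilde u\le u$, so $\nu\cK\tilde u\le\nu\cK u=(\lambda-h)\tilde u$. Hence $\phi_\delta=\delta\log\tilde u$ satisfies \eqref{delta-ineq}.

To estimate $\phi_\delta$ we use two properties of a smooth bounded connected domain. First, $|D\cap B(x,r_0\delta)|\ge c\delta^N$ for $x\in\bar D$. Second, any $x,x'\in\bar D$ are joined in $\bar D$ by a path of length at most $C|x-x'|$. Put
$$
\bar u(x)=\delta^{-N}\int_{D\cap B(x,r_0\delta)}u(y)dy\le c_0^{-1}\cK u(x).
$$
Let $x,x'\in\bar D$ with $|x-x'|\le r_0\delta$. For $y\in D\cap B(x,r_0\delta)$ we have $Cu(y)\ge\cK u(y)\ge c_0\bar u(x')$. Integrating in $y$ gives $\bar u(x')\le C\bar u(x)$. By iteration along a path, the same holds with a larger $C$ whenever $|x-x'|\le\delta$. The set $D\cap B(x,\delta)$ is covered by a bounded number of balls of radius $r_0\delta$ with centers in it. Therefore
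$$
|\nabla\cK u(x)|\le\|\nabla J\|_\infty\,\delta^{-N-1}\int_{D\cap B(x,\delta)}u\le\frac C\delta\,\bar u(x)\le\frac C\delta\,\cK u(x).
$$
So $\log\cK u$ has Lipschitz constant at most $C/\delta$. The same is true of $\log(\lambda-h)$, since $|\nabla b|\le C/\delta$ and $\lambda-h\ge\epsilon$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance-thm}]
(1) Both $\tl(\nu,a,\delta)$ and $\Lambda(\nu,a)$ are $1$-Lipschitz in $a\in X$. We may therefore assume that $a$ is Lipschitz. Let $d$ be the signed distance to $\p D$, positive in $D$. It is smooth near $\p D$, and $\nabla d=n$ on $\p D$.

\smallskip
{\it Step 1. The upper bound.} Let $\lambda>\Lambda(\nu,a)$. Choose $\phi\in C^1(\bar D)$ for which both terms in \eqref{Lambda} are less than $\lambda$, and extend it to a $C^1$ function on $\RR^N$. We claim that for each $x_0\in\bar D$ there are $\rho>0$ and functions $w_\delta\in X$, bounded uniformly in $\delta$, such that
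\begin{equation}\label{local}
a+\nu\cH_\delta[\phi/\delta+w_\delta]\le\lambda\quad\text{on }\bar D\cap B(x_0,\rho)\quad\text{for }\delta\le\rho .
\end{equation}

Put $p=\nabla\phi(x_0)$. For $|x-x_0|<\rho$, $\delta\le\rho$ and $|z|\le1$ we have $(\phi(x+\delta z)-\phi(x))/\delta=p\cdot z+o(1)$ uniformly as $\rho\to0$. If $x_0\in D$, then $w_\delta=0$ works, because $a(x_0)+\nu H(p)<\lambda$.

If $x_0\in\p D$, let $n=n(x_0)$. Take $v$ from Lemma \ref{H-lemma}(2) with $\mu=(\lambda-a(x_0))/\nu$, and let $w_\delta=v(d/\delta)$. With $t=d(x)/\delta$,
$$
d(x+\delta z)/\delta=t+n\cdot z+O(\rho).
$$
Hence $w_\delta(x+\delta z)-w_\delta(x)=v(t+n\cdot z)-v(t)+O(\rho)$. Also, within the unit ball, the sets $\{x+\delta z\in D\}$ and $\{t+n\cdot z>0\}$ differ by a set of measure $O(\rho)$. It follows that
$$
\cH_\delta[\phi/\delta+w_\delta](x)=\cH_{n,p}[v](t)+o(1)
$$
uniformly as $\rho\to0$. This proves \eqref{local}.

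Cover $\bar D$ by finitely many of these balls, with functions $w_{j,\delta}$ and a smooth subordinate partition of unity $\chi_j$. Put $\psi_j=\phi/\delta+w_{j,\delta}$ and $\psi=\phi/\delta+\sum_j\chi_jw_{j,\delta}$. Because the $w_{j,\delta}$ are uniformly bounded,
$$
\psi(x+\delta z)-\psi(x)=\sum_j\chi_j(x)\big[\psi_j(x+\delta z)-\psi_j(x)\big]+O(\delta)
$$
whenever $x,x+\delta z\in\bar D$ and $|z|\le1$. By convexity of the exponential and \eqref{local}, $a+\nu\cH_\delta[\psi]\le\lambda+O(\delta)$ on $\bar D$. Now \eqref{scaled} gives $\limsup_{\delta\to0}\tl(\nu,a,\delta)\le\Lambda(\nu,a)$.

\smallskip
{\it Step 2. The interior inequality.} Let $\lambda>\liminf_{\delta\to0}\tl(\nu,a,\delta)$. Along a sequence $\delta\to0$, Lemma \ref{lipschitz} provides $M$-Lipschitz functions $\phi_\delta$ satisfying \eqref{delta-ineq}. Extend them to $\RR^N$ with the same Lipschitz constant. After subtracting constants and passing to a subsequence, $\phi_\delta\to\phi$ locally uniformly, where $\phi$ is $M$-Lipschitz.

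Let $\zeta\in C_c^\infty(D)$ be a probability density. Integrate \eqref{delta-ineq} against $\zeta$ and apply Jensen's inequality to the exponential. The averaged exponent is
$$
\int\frac{\zeta(x-\delta z)-\zeta(x)}{\delta}\,\phi_\delta(x)dx\ \longrightarrow\ z\cdot\int\zeta\nabla\phi\,dx .
$$
Thus $\int\zeta a+\nu H(\int\zeta\nabla\phi)\le\lambda$. Concentrating $\zeta$ at Lebesgue points of $\nabla\phi$, we obtain
\begin{equation}\label{interior}
a+\nu H(\nabla\phi)\le\lambda\quad\text{a.e. in }D.
\end{equation}

{\it Step 3. The boundary inequality.} We claim that
\begin{equation}\label{boundary}
a(x_0)+\nu H_\p^M\big(n(x_0),\nabla_T\phi(x_0)\big)\le\lambda
\end{equation}
at every $x_0\in\p D$ where $\phi|_{\p D}$ is differentiable. Here we average only in the tangential directions, so that the profile of the boundary layer is retained.

Choose orthonormal coordinates with $x_0=0$ and $n(x_0)=e_N$, and write $z=(z',z_N)$. Near $0$, the set $D$ lies above the graph of a smooth function $\Gamma$ with $\Gamma(0)=0$ and $\nabla\Gamma(0)=0$. Put
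$$
\Psi(y,s)=(y,\Gamma(y)+s),\qquad f_\delta=\phi_\delta\circ\Psi,\qquad f=\phi\circ\Psi .
$$
Fix a small $\rho>0$. Let $\zeta_\rho(y)=\rho^{1-N}\zeta(y/\rho)$, where $\zeta$ is now a smooth probability density supported in the unit ball of $\RR^{N-1}$. The functions
$$
v_\delta(t)=\int\zeta_\rho(y)\,\frac{f_\delta(y,\delta t)-f_\delta(y,0)}{\delta}\,dy,\qquad t\ge0,
$$
are $M$-Lipschitz and vanish at $0$. Along a further subsequence they converge locally uniformly to an $M$-Lipschitz function $v$.

Fix $t\ge0$, and let $\delta(1+t)\le\rho$. For $|y|\le\rho$, $|z|\le1$ and $x=\Psi(y,\delta t)$ we have
$$
x+\delta z=\Psi\big(y+\delta z',\,\delta(t+z_N+R)\big),\qquad R=\frac{\Gamma(y)-\Gamma(y+\delta z')}{\delta}=O(\rho).
$$
This point lies in $D$ if and only if $t+z_N+R>0$. Dropping $R$ changes the exponent in \eqref{delta-ineq} by $O(\rho)$ and the region of integration by a set of measure $O(\rho)$. The exponents are uniformly bounded, so
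$$
a(x_0)+\nu\int_{\{t+z_N>0\}}J(z)\Big[\exp\Big(\frac{f_\delta(y+\delta z',\delta(t+z_N))-f_\delta(y,\delta t)}{\delta}\Big)-1\Big]dz\le\lambda+C\rho,
$$
with $C$ independent of $t$, $y$, $\rho$ and $\delta$. Integrate against $\zeta_\rho(y)$ and apply Jensen's inequality. The averaged exponent equals
$$
v_\delta(t+z_N)-v_\delta(t)+\int\frac{\zeta_\rho(y-\delta z')-\zeta_\rho(y)}{\delta}\,f_\delta\big(y,\delta(t+z_N)\big)dy .
$$
As $\delta\to0$, it converges boundedly to $v(t+z_N)-v(t)+p_\rho\cdot z$, where
$$
p_\rho=\Big(-\int f(y,0)\nabla\zeta_\rho(y)dy,\ 0\Big)\in\RR^{N-1}\times\RR.
$$
Hence $a(x_0)+\nu\cH_{e_N,p_\rho}[v](t)\le\lambda+C\rho$ for every $t\ge0$, and so
$$
a(x_0)+\nu H^M_\p(e_N,p_\rho)\le\lambda+C\rho .
$$
Since $f(\cdot,0)$ is differentiable at $0$, we have $p_\rho\to\nabla_T\phi(x_0)$ as $\rho\to0$. Now \eqref{boundary} follows from Lemma \ref{H-lemma}(1).

\smallskip
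{\it Step 4. The lower bound.} By \eqref{interior}, \eqref{boundary} and Lemma \ref{H-lemma}(1), we may apply Lemma \ref{smoothing} with
$$
E_0(x,p)=a(x)+\nu H(p)-\lambda,\qquad E_1(x,p)=a(x)+\nu H^M_\p\big(n(x),\,p-(p\cdot n(x))n(x)\big)-\lambda .
$$
Since $H_\p(n,p)=H_\p(n,p-(p\cdot n)n)\le H^M_\p(n,p-(p\cdot n)n)$, the resulting functions $\Phi$ show that $\Lambda(\nu,a)\le\lambda$. Thus $\Lambda(\nu,a)\le\liminf_{\delta\to0}\tl(\nu,a,\delta)$, and (1) is proved.

\medskip
(2) If $d(x)\ge\delta$, then $b(x)=1$. If $0\le d(x)<\delta$ and $\bar x$ is the nearest boundary point, then
$$
b(x)=\beta_{n(\bar x)}(d(x)/\delta)+O(\delta)\ge\beta_{n(\bar x)}(0)-C\delta .
$$
Together with Lemma \ref{H-lemma}(3), this gives
$$
\limsup_{\delta\to0}h_{\max}\le\max\Big\{a_{\max}-\nu,\ \max_{x\in\p D}\big[a(x)-\nu\beta_{n(x)}(0)\big]\Big\}\le\Lambda(\nu,a)-2\gamma\nu .
$$
The assertion follows from (1) and Proposition \ref{known}(1).

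\medskip
(3) Taking $v=0$ shows that $H_\p(n,0)\le0$. Taking $\phi=0$ then shows that $\Lambda(\nu,a)\le a_{\max}$. If $m=0$, then $H\ge0$, so equality holds.

Suppose that $m\ne0$ and $\max_{\p D}a<a_{\max}$. Choose $\phi_0\in C_c^\infty(D)$ equal to $-m\cdot x$ on an open neighborhood $V\Subset D$ of $\{a=a_{\max}\}$. Use $\phi=\epsilon\phi_0$ in \eqref{Lambda}, with $\epsilon>0$ small. On $V$ we have $H(\nabla\phi)=H(-\epsilon m)=-\epsilon|m|^2+O(\epsilon^2)<0$. On $\bar D\setminus V$ we have $a\le a_{\max}-c$ for some $c>0$, and $H(\nabla\phi)=O(\epsilon)$. On $\p D$ we have $H_\p(n,\nabla\phi)=H_\p(n,0)\le0$. Hence $\Lambda(\nu,a)<a_{\max}$.

\medskip
(4) By reflection we may assume $m>0$. The minimum point $p_*$ of $H$ then satisfies $p_*<0$ and $H(p_*)<0$. Since $N=1$, the numbers $H_\pm=H_\p(\pm1,p)$ do not depend on $p$. So $\phi(x)=p_*x$ is optimal in \eqref{Lambda}, and
\begin{equation}\label{one-d}
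\Lambda(\nu,a)=\max\big\{a_{\max}+\nu H(p_*),\ a(0)+\nu H_+,\ a(\ell)+\nu H_-\big\}.
\end{equation}
Because $e^{p_*z}\ge1$ for $z\le0$,
$$
H_+\le\sup_{t\ge0}\int_{\{z>-t\}}J(z)(e^{p_*z}-1)dz\le H(p_*).
$$
The middle term in \eqref{one-d} can therefore be dropped. Finally, take $a\equiv0$. Then $\tl(\nu,0,\delta)=0$ by \eqref{bounds}, so (1) and \eqref{one-d} give $\max\{H(p_*),H_-\}=0$. Hence $H_-=0$, and the formula follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} L. Altenberg, Resolvent positive linear operators exhibit the reduction phenomenon, {\it Proc. Natl. Acad. Sci. USA} {\bf 109} (2012), 3705--3710.

\bibitem{BeCoVo} H. Berestycki, J. Coville and H.-H. Vo, On the definition and the properties of the principal eigenvalue of some nonlocal operators, {\it J. Funct. Anal.} {\bf 271} (2016), 2701--2751.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values, {\it Geom. Funct. Anal.} {\bf 8} (1998), 788--809.

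\bibitem{Cov} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, {\it J. Differential Equations} {\bf 249} (2010), 2921--2953.

\bibitem{DoVa} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, {\it Proc. Natl. Acad. Sci. USA} {\bf 72} (1975), 780--783.

\bibitem{DuFaNi} Y. Du, X. Fang and W. Ni, Asymptotic limit of the principal eigenvalue of asymmetric nonlocal diffusion operators and propagation dynamics, arXiv:2503.22062.

\bibitem{DuEl} P. Dupuis and R. S. Ellis, Large deviations for Markov processes with discontinuous statistics, II: random walks, {\it Probab. Theory Related Fields} {\bf 91} (1992), 153--194.

\bibitem{Eva} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 111} (1989), 359--375.

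\bibitem{Ign} I. Ignatiouk-Robert, Martin boundary of a reflected random walk on a half-space, {\it Probab. Theory Related Fields} {\bf 148} (2010), 197--245.

\bibitem{ImMo} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton--Jacobi equations on networks, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 50} (2017), 357--448.

\bibitem{KaLoSh} C.-Y. Kao, Y. Lou and W. Shen, Random dispersal vs.\ non-local dispersal, {\it Discrete Contin. Dyn. Syst.} {\bf 26} (2010), 551--596.

\bibitem{PiRy} A. Piatnitski and V. Rybalko, Homogenization of nonlocal spectral problems, arXiv:2401.16576.

\bibitem{ShXi} W. Shen and X. Xie, On principal spectrum points/principal eigenvalues of nonlocal dispersal operators and applications, {\it Discrete Contin. Dyn. Syst.} {\bf 35} (2015), 1665--1696. Numbering follows arXiv:1309.4753.

\bibitem{ShZh} W. Shen and A. Zhang, Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats, {\it J. Differential Equations} {\bf 249} (2010), 747--795.

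\bibitem{SuLiYa} Y.-H. Su, W.-T. Li and F.-Y. Yang, Asymptotic behaviors for nonlocal diffusion equations about the dispersal spread, arXiv:1911.07665.

\bibitem{Vo} H.-H. Vo, Principal spectral theory of time-periodic nonlocal dispersal operators of Neumann type, {\it Math. Nachr.} {\bf 295} (2022); arXiv:1911.06119.

\bibitem{VoXi} H.-H. Vo and M.-Z. Xin, Generalized principal eigenvalues of spatially periodic nonlocal operators with applications to noncooperative KPP systems, arXiv:2611.01667.

\bibitem{WaZh1} M. Wang and L. Zhang, Approximation of the generalized principal eigenvalue of cooperative nonlocal dispersal systems and applications, {\it J. Math. Pures Appl.} {\bf 206} (2026); arXiv:2502.09917.

\bibitem{WaZh2} M. Wang and L. Zhang, Spectral bounds of cooperative nonlocal dispersal systems: monotonicity, domain limits, and applications, arXiv:2611.33573.

\end{thebibliography}

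\end{document}
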